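\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=17cm,textheight=24.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vep}{\varepsilon}
\newcommand{\nb}{\nabla}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

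\begin{document}

\title[Self-similar extinction]{On self-similar extinction in the\\ parabolic Alt--Phillips problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the extinction of nonnegative solutions to
\[
\partial_t u-\Delta u=-\gamma u^{\gamma-1}\chi_{\{u>0\}},\qquad \gamma\in(0,1).
\]
In every dimension we find exactly one radially nonincreasing backward self-similar solution with compact support. This disproves a conjecture of Audrito and Sanz-Perela. We show that this \emph{round shrinker} is stable under $L^\infty$ perturbations, and that it is the extinction profile, with a power rate, for all radially nonincreasing initial data, for all nearby data, and for all large multiples of an \emph{arbitrary} initial datum. If it appears as a blow-up at some point, then it is the only blow-up at that point. Finally, we classify \emph{all} blow-up profiles in one space dimension.
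\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the way in which nonnegative solutions to
\begin{equation}\label{E}\tag{E}
\partial_t u-\Delta u=-\gamma u^{\gamma-1}\chi_{\{u>0\}},\qquad \gamma\in(0,1),
\end{equation}
disappear. The equation is the $L^2$ gradient flow of the energy of Alt\&Phillips \cite{AP}, and is also known as the \emph{quenching problem}. It interpolates between the flame propagation problem ($\gamma=0$) and the parabolic obstacle problem ($\gamma=1$), and it is invariant under the scaling $u\mapsto r^{-\beta}u(rx,r^2t)$, where
\[
\beta:=\frac{2}{2-\gamma}\in(1,2).
\]

Solutions with compactly supported data go back to Phillips \cite{Ph}. They have a \emph{free boundary} (FB) $\partial\{u>0\}$, and they vanish identically after a finite \emph{extinction time}. The absorption term is singular and has the wrong monotonicity for the usual comparison argument, and in fact weak solutions need not be unique \cite{Wi}. Extending a result of Weiss \cite{We}, Audrito\&Sanz-Perela \cite{AS} proved that the solutions obtained by regularization have backward self-similar blow-ups at all FB points. As for the Mean Curvature Flow, this reduces the study of singularities to two questions: which self-similar solutions, or \emph{shrinkers}, exist, and which of them actually occur?

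The most basic singularity is extinction, since every compactly supported solution undergoes it. On the two sides of our range of exponents, it happens in different ways. For $\gamma=0$, Caffarelli\&V\'azquez \cite{CV} found a shrinker supported in a ball. It describes the extinction of radial flames \cite{GHV} and it is stable among classical solutions \cite{BHL}; see also \cite{AC} for some nonradial data, and the recent work of Liu, Munoz\&Zhao \cite{LMZ} on Type~I singularities. For $\gamma\in(1,2)$, instead, the model is the space-independent solution: by Herrero\&Vel\'azquez \cite{HV}, a one-dimensional bump has width of order $\sqrt{(T-t)|\log(T-t)|}$ near its extinction time $T$, and so it looks flat at the parabolic scale (see also \cite{FH}).

For $\gamma\in(0,1)$ we know of no result identifying the extinction profile, even in dimension one. A radial shrinker $|t|^{\beta/2}U(|x|/\sqrt{|t|})$ supported in a ball of $\RR^n$ corresponds to a solution $(\ell,R,U)$ of
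\begin{equation}\label{eq:profile}
\begin{cases}
U''+\big(\frac{n-1}{r}-\frac r2\big)U'+\frac\beta2U=\gamma U^{\gamma-1},\quad U>0\quad\text{in }(0,R),\\
U(0)=\ell>0,\quad U'(0)=0,\\
U(R)=0,\quad (U^{1/\beta})'(R)=-\frac{\sqrt2}{\beta}.
\end{cases}
\end{equation}
There is no solution for $\gamma=1$ \cite[Lemma 6.9]{AS}, and it was conjectured in \cite[Conjecture 6.10]{AS} that there is none for $\gamma\in(0,1)$. We prove that, on the contrary, a solution exists for all $\gamma\in(0,1)$ and all $n$, and that it governs extinction for large classes of data, with or without symmetry.

\subsection{Leading ideas}
As is usual in the elliptic theory \cite{AP}, we work with a power of $u$. Setting
\[
v:=\frac{\beta}{\sqrt2}\,u^{1/\beta},\qquad k:=\beta-1\in(0,1),
\]
the equation becomes
\begin{equation}\label{eq:v}
\cN[v]:=\partial_tv-\Delta v+k\,\frac{1-|\nb v|^2}{v}=0\quad\text{in }\{v>0\},
\end{equation}
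and the FB condition reads $|\nb v|=1$. There are three main difficulties.

\medskip
(A) The profile equation is linear only for $\gamma=0,1$, so no special functions are available. We use instead that, for a radial shrinker, the slope $-\partial_rv$ is a function $\Phi$ of the scale invariant variable $s=r/v$. This function solves a second order ODE, and the dilations $\lambda\Phi(\lambda s)$ are strict subsolutions for $\lambda<1$ and strict supersolutions for $\lambda>1$. Sliding in $\lambda$ is the key step in the proofs of existence, uniqueness, and convergence of radial solutions. The idea of propagating an inequality between $\partial_ru$ and a function of $(r,u)$ comes from Friedman\&McLeod \cite{FM}.

\medskip
(B) Uniqueness may fail in general, and we do not assume any regularity of the FB. We show that the gradient bound of Phillips is enough to turn a solution into a smooth \emph{positive} strict supersolution, by a small modification. This gives a comparison principle for strictly ordered data.

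\medskip
(C) Without symmetry, the extinction point is unknown, and one has to exclude all unstable or neutral modes other than translations. We derive the spectral gap from three monotonicity properties of the profile. We then transfer it to weak solutions by compactness and barriers, in the spirit of the improvement of flatness of De Silva \cite{DS}.

\subsection{Setting of the problem and main results}\label{ss:setting}
By a \emph{datum} we mean a nonnegative nontrivial function $u_\circ\in C_c^{2+\alpha}(\RR^n)$. Following \cite{AS}, let $u_\vep$ solve $\partial_tu_\vep-\Delta u_\vep=-F_\vep'(u_\vep)$ in $Q:=\RR^n\times(0,\infty)$ with $u_\vep(\cdot,0)=u_\circ$, where $F_\vep(u)\le u_+^\gamma$ is the regularization of $u_+^\gamma$ defined there. A \emph{limit solution} is a locally uniform limit of $u_{\vep_j}$ along some sequence $\vep_j\downarrow0$. We use the following facts.

\medskip
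(F1) (\cite[Theorem 1.3 and the proof of Lemma 3.1]{AS}, \cite[Lemma 2]{Ph}.) Limit solutions exist and are weak solutions to \eqref{E}. They are continuous and compactly supported in $\overline Q$. In $\{u>0\}\cap Q$ they are smooth and satisfy $|\nb u|^2\le2u^\gamma+Cu$, that is, $|\nb v|^2\le1+\frac C2u^{1-\gamma}$, with $C$ depending on $u_\circ$.

\medskip
(F2) (\cite[Corollary 1.4]{AS} and its proof.) Let $(x_\circ,t_\circ)\in\partial\{u>0\}\cap Q$. Every sequence $r\downarrow0$ has a subsequence along which $r^{-1}v(x_\circ+rx,t_\circ+r^2t)$ converges locally uniformly in $\RR^{n+1}$. For $t<0$ the limit has the form $\sqrt{|t|}\,W(x/\sqrt{|t|})$, with $W\not\equiv0$. We call $W$ a \emph{blow-up profile}.

\medskip
Our first result settles the conjecture.

\begin{thm}\label{thm:profile}
Let $n\ge1$ and $\gamma\in(0,1)$. Then \eqref{eq:profile} has exactly one solution $(\ell,R,U)$ with $U$ nonincreasing. The function $V:=\frac\beta{\sqrt2}U^{1/\beta}$ is smooth in $[0,R]$.
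\end{thm}

We denote by $V_+$ the extension of $V$ by zero, we extend $U$ in the same way, and we set
\[
\cU(x,\sigma):=\sigma^{\beta/2}U(|x|/\sqrt\sigma),\qquad\sigma>0 .
\]
We call $\cU(x,-t)$ the \emph{round shrinker}. The following is the main result of the paper.

\begin{thm}\label{thm:main}
Let $n\ge1$ and $\gamma\in(0,1)$. There exists $\nu>0$, depending only on $n$ and $\gamma$, with the following property. Let $u$ be a limit solution whose datum $u_\circ$ satisfies one of these conditions:
\begin{enumerate}
\item[(i)] $u_\circ$ is radially nonincreasing;
\item[(ii)] $\|u_\circ-g\|_{L^\infty(\RR^n)}\le\eta$, where $g$ is a radially nonincreasing datum and $\eta=\eta(g,\gamma)>0$ is small;
\item[(iii)] $u_\circ=Mg$, where $g$ is any datum and $M\ge M_0(g,\gamma)$ is large.
\end{enumerate}
Then there exist $a\in\RR^n$ and $T,C>0$ such that $u\equiv0$ for $t\ge T$, and
\begin{equation}\label{eq:round}
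\cU(x-a,\sigma-C\sigma^{1+\nu})\le u(x,T-\sigma)\le\cU(x-a,\sigma+C\sigma^{1+\nu})
\end{equation}
for all $x\in\RR^n$ and all small $\sigma>0$.
\end{thm}

Let us comment on this statement.

\smallskip
$\bullet$ The solution vanishes at a single point, its maximum is asymptotic to $\ell(T-t)^{\beta/2}$, and its FB lies between two spheres of radii $R\sqrt{T-t}\,\big(1\pm C(T-t)^\nu\big)$. In view of \cite{HV}, the mechanism of extinction changes exactly at $\gamma=1$.

\smallskip
$\bullet$ In (ii) nothing is required of the support or of the size of the derivatives of $u_\circ$. In (iii) the datum may have any number of bumps and holes. In both cases the conclusion holds for every limit solution, whatever singularities it goes through before time $T$.

\smallskip
$\bullet$ The exponent $\nu$ can be any number in $(0,\lambda_\star-1)$, where $\lambda_\star>1$ is the first eigenvalue of the linearized problem that does not come from translations (Proposition \ref{prop:gap}).

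\medskip
The stability result behind Theorem \ref{thm:main} (Proposition \ref{prop:stability}) also has a local consequence, valid for all data. For $\gamma=0$, uniqueness of the round blow-up was proved in \cite{LMZ} for classical solutions satisfying a Type~I bound. No assumption of this kind is needed here.

\begin{thm}\label{thm:local}
Let $n\ge1$, $\gamma\in(0,1)$, let $u$ be any limit solution, and let $(a,T)\in\partial\{u>0\}\cap Q$. If $V_+(|y|)$ is a blow-up profile at $(a,T)$, then there exist $r,C>0$ such that $u\equiv0$ in $B_r(a)\times[T,T+r^2]$, and \eqref{eq:round} holds for $x\in B_r(a)$ and all small $\sigma>0$. In particular, the blow-up is unique.
\end{thm}

Finally, in dimension one we determine all blow-up profiles. Positive profiles were studied in the quenching literature \cite{Gu,FiH}; the main new point is that a bounded component of the positivity set has to be symmetric.

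\begin{thm}\label{thm:1d}
Let $n=1$ and $\gamma\in(0,1)$. At each FB point in $Q$ of a limit solution the blow-up profile is unique, and it is one of the functions
\[
y_+,\qquad(-y)_+,\qquad|y|,\qquad\sqrt{2k},\qquad V_+(|y|).
\]
\end{thm}

These are the profiles of a front, of two colliding fronts, of the space-independent solution, and of round extinction. For $n\ge2$ we do not classify nonradial shrinkers. In particular, we leave open whether every shrinker with bounded convex support is round; the same question for $\gamma=0$ is posed in \cite{LMZ}.

Section \ref{sec:comp} contains the comparison principle. Theorems \ref{thm:profile}, \ref{thm:local}, \ref{thm:main}, and \ref{thm:1d} are proved in Sections \ref{sec:profile}, \ref{sec:stab}, \ref{sec:ext}, and \ref{sec:1d}, respectively.

\subsection{Notation and terminology}
We write $Q_r^-(x,t):=B_r(x)\times(t-r^2,t)$, and $\Gamma$ is the heat kernel. For continuous functions $f,g\ge0$ on $\RR^n$, with $f$ compactly supported, $f\prec g$ means that $f<g$ on $\supp f$. The letters $u,U$ and $v,V$ are always related as above. We identify a radial function with the corresponding function of $r=|x|$.

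\section{Admissible solutions and comparison}\label{sec:comp}

In this section we single out the properties of limit solutions that we need, and we prove a comparison principle for the functions that have them.

\begin{defn}\label{def:adm}
Let $I=[t_0,t_1]$ or $I=[t_0,\infty)$. Let $v\ge0$ be continuous and compactly supported in $\RR^n\times I$, and smooth in $\{v>0,\,t>t_0\}$. We say that $v$ is a \emph{subsolution} if $\cN[v]\le0$ in this set. We say that $v$ is a \emph{supersolution} if, in this set, $\cN[v]\ge0$, $\nb v$ is bounded, and
\begin{equation}\label{eq:slope}
\lim_{\delta\downarrow0}\ \sup_{\{0<v<\delta\}}|\nb v|\le1 .
\end{equation}
If both hold, $v$ is an \emph{admissible solution}.
\end{defn}

By (F1), limit solutions give admissible solutions. The class is invariant under translations and under $v\mapsto\rho^{-1}v(\rho x,\rho^2t)$. We begin with three estimates of a standard type.

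\begin{lem}\label{lem:basic}
Let $v$ be an admissible solution for $t\ge0$. Then:
\begin{enumerate}
\item[(a)] If $v(x,t)>0$ and $t\ge r^2$, then $\sup_{Q_r^-(x,t)}v\ge c_0r$, where $c_0^2:=2k/(2n+1)$.
\item[(b)] $|\nb v|^2\le1+\|v\|_\infty\,v/(kt)$ in $\{v>0\}$.
\item[(c)] If $|\nb v|\le L$, then $|v(x,t)-v(x,t')|\le C(n,L)\sqrt{|t-t'|}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $w:=v^2$ satisfies $\partial_tw-\Delta w=-2k-2(1-k)|\nb v|^2$ in $\{v>0\}$. Part (a) follows from the maximum principle for $w(y,t')-c_0^2(|y-x|^2+t-t')$ in $Q_r^-(x,t)\cap\{v>0\}$.

For (b), let $P:=|\nb v|^2$, $A:=\|v\|_\infty/(kt)$, and $\Box:=\partial_t-\Delta-\frac{2k}v\nb v\cdot\nb$. We have $\Box P\le2k(1-P)P/v^2$ and $\Box v=-k(1+P)/v$. Given $\eta>0$, the inequality $P<1+\eta+Av$ holds where $v$ or $t$ is small. At a first point of equality we would have
\[
0\le\Box(P-Av)<-\frac{kA(P-1)}v+\frac{Av}t\le-kA^2+\frac{A\|v\|_\infty}t=0,
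\]
which is absurd. Now let $\eta\downarrow0$.

For (c), note that $(\partial_t-\Delta)(v-\eta)_+^2$ is bounded uniformly in $\eta>0$. Thus $|\partial_tw-\Delta w|\le C$ in the sense of distributions. For $t>t'$, the function $\bar w:=\Gamma(\cdot,t-t')*w(\cdot,t')$ then satisfies $|w(\cdot,t)-\bar w|\le C(t-t')$. By Minkowski's inequality, $|\bar w^{1/2}-v(\cdot,t')|\le L\sqrt{2n(t-t')}$, and (c) follows.
\end{proof}

By (c), $v$ is comparable to $\rho:=v(x,t)$ in a parabolic neighborhood of $(x,t)$ of size $c\rho$. Hence interior estimates apply at this scale; for instance, $v|D^2v|$ is bounded for $t$ away from $0$.

\begin{lem}[Comparison]\label{lem:comp}
Let $\overline v$ be a supersolution and let $g\prec\overline v(\cdot,t_0)$. For every $\delta>0$ there is $\eta>0$ such that every subsolution $\underline v$ with $\underline v(\cdot,t_0)\le g+\eta$ satisfies $\underline v\le\max\{\overline v,\delta\}$. In particular, $\underline v(\cdot,t_0)\prec\overline v(\cdot,t_0)$ implies $\underline v\le\overline v$.
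\end{lem}

\begin{proof}
It suffices to treat small $\delta$. Choose $\theta\in(0,1)$ and $c>0$ with $g+2c\le\theta\overline v(\cdot,t_0)$ on $\supp g$, and then $\Lambda>1$ with $\Lambda\theta^2<1$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $L>1$, define $\psi$ by
\[
\psi(0)=\delta,\qquad\psi'(z)=\theta\,\chi\Big(\frac{\log(z/\delta)}{\log L}\Big).
\]
Then $\max\{\delta,\theta z-L\delta\}\le\psi(z)\le\max\{\delta,z\}$ and $0\le\psi\psi''\le\|\chi'\|_\infty/\log L$. We fix $L$, independently of $\delta$, so that $\Lambda\psi\psi''<k(1-\Lambda\theta^2)$.

The function $b:=\psi(\overline v)$ is positive, and it is smooth for $t>t_0$. We claim that $\cN[b]>0$. This is clear where $\overline v<\delta$, because $b$ is constant there. Elsewhere, with $P:=|\nb\overline v|^2$,
\[
\cN[b]\ge F(P):=-k\psi'\,\frac{1-P}{\overline v}-\psi''P+k\,\frac{1-(\psi')^2P}{\psi}.
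\]
The function $F$ is affine, $F(0)\ge k(1-\theta)/\overline v>0$, and $\psi F(\Lambda)\ge k(1-\Lambda\theta^2)-\Lambda\psi\psi''>0$. This proves the claim where $P\le\Lambda$. Where $P>\Lambda$, the function $\overline v$ is bounded away from zero by \eqref{eq:slope}, and $P$ is bounded. There, for small $\delta$, we have $\psi'=\theta$, $\psi''=0$ and $\psi=\theta\overline v+O(\delta)$, so that $F(P)=k(\theta^{-1}-\theta)/\overline v+O(\delta)>0$.

If $L\delta\le c$ and $\eta<\min\{\delta,c\}$, then $\underline v<b$ at time $t_0$. At a first contact point we would have $\underline v=b>0$ and $\cN[\underline v]\ge\cN[b]>0$. Hence $\underline v<b\le\max\{\overline v,\delta\}$.
\end{proof}

\begin{cor}\label{cor:dep}
Let $v$ be an admissible solution for $t\ge0$ with $v(\cdot,0)$ radially nonincreasing. If $v_j$ are admissible solutions and $v_j(\cdot,0)\to v(\cdot,0)$ uniformly, then $v_j\to v$ uniformly in $\overline Q$.
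\end{cor}

\begin{proof}
Let $v^\lambda(x,t):=\lambda v(x/\lambda,t/\lambda^2)$. For $\lambda>1$ we have $v^{1/\lambda}(\cdot,0)\prec v(\cdot,0)\prec v^\lambda(\cdot,0)$. Given $\delta>0$, Lemma \ref{lem:comp} yields $v^{1/\lambda}\le v_j\le\max\{v^\lambda,\delta\}$ for large $j$. Since $v^\lambda\to v$ uniformly as $\lambda\to1$, the claim follows.
\end{proof}

\section{The round shrinker}\label{sec:profile}

In this section we prove Theorem \ref{thm:profile}. We first derive the equation for the slope, and then we combine it with a shooting argument of the type used in \cite{BLP}.

\subsection{The slope equation}
Let $v$ be a radial solution to \eqref{eq:v}, and set $p:=-v_r$ and $s:=r/v$. Differentiating, we find $vs_r=1+sp$ and
\begin{align}
p_t-p_{rr}-\frac{n-1}rp_r&=-\frac{n-1}{r^2}p-\frac{2k\,pp_r}v+\frac{k(1-p^2)p}{v^2},\label{eq:p}\\
v^2\Big(s_t-s_{rr}-\frac{n-1}rs_r\Big)&=ks(1-p^2)-2p(1+sp)-\frac{n-1}s.\label{eq:s}
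\end{align}
For a function $\Psi=\Psi(s)$, define
\[
\cQ[\Psi]:=(1+s\Psi)^2\Psi''+2(1-k)(1+s\Psi)\Psi\Psi'+(\Psi-s\Psi')\Big(k(1-\Psi^2)-\frac{n-1}{s^2}\Big).
\]
The dilations $\Psi_\lambda(s):=\lambda\Psi(\lambda s)$ satisfy
\begin{equation}\label{eq:scaling}
\cQ[\Psi_\lambda](s)=\lambda^3\cQ[\Psi](\lambda s)+k\lambda(1-\lambda^2)\big(\Psi(\lambda s)-\lambda s\Psi'(\lambda s)\big).
\end{equation}

\begin{lem}\label{lem:omega}
Let $\Psi$ be smooth and odd. Then $\omega:=(p-\Psi(s))/r$ is a smooth radial function in $\{v>0\}$, and
\begin{equation}\label{eq:omega}
\omega_t-\omega_{rr}-\frac{n+1}r\omega_r+b\,\omega_r+c\,\omega=\frac{\cQ[\Psi](s)}{rv^2},
\end{equation}
where $b$ and $c$ are locally bounded in $\{v>0\}$, also near $r=0$.
\end{lem}

\begin{proof}
Let $J:=p-\Psi(s)$. By \eqref{eq:p}, \eqref{eq:s}, and the identity $vp_r=vJ_r+(1+sp)\Psi'$,
\begin{align*}
v^2\Big(J_t-J_{rr}-\frac{n-1}rJ_r&+\frac{n-1}{r^2}J+\frac{2kp}vJ_r\Big)\\
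&=(1+sp)^2\Psi''+2(1-k)(1+sp)p\Psi'+k(1-p^2)(p-s\Psi')-\frac{n-1}{s^2}(\Psi-s\Psi').
\end{align*}
The right-hand side differs from $\cQ[\Psi]$ by a locally bounded multiple of $J$. It remains to write $J=r\omega$ and to note that $p/r$ is locally bounded.
\end{proof}

We regard \eqref{eq:omega} as a uniformly parabolic equation for a radial function in $\RR^{n+2}$, so that the weak and strong maximum principles apply also at $r=0$. The next barrier depends on the assumption $k<1$, that is, $\gamma<1$.

\begin{lem}\label{lem:cubic}
Let $\delta:=\sqrt{k/32}$, $\vep:=(1-k)\delta^2/(n+6)$, and $\Psi(s):=\vep s(1-\vep^2s^2/\delta^2)$. Then $\cQ[\Psi]>0$ and $\Psi-s\Psi'>0$ in $(0,\delta/\vep)$.
\end{lem}

\begin{proof}
With $z:=\vep s/\delta\in(0,1)$ we have $\Psi=\delta z(1-z^2)$, $\Psi'=\vep(1-3z^2)$, $\Psi''=-6\vep^2z/\delta$, $\Psi-s\Psi'=2\delta z^3$, and $0\le s\Psi\le\delta^2z^2/\vep$. Hence the three terms of $\cQ[\Psi]$ are bounded from below by
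\[
-\frac{12\vep^2z}\delta-12\delta^3z^3,\qquad2(1-k)\vep\delta z-8\vep\delta z^3-4\delta^3z^3,\qquad k\delta z^3-\frac{2(n-1)\vep^2z}\delta,
\]
respectively. The sum is $\vep\delta z\,[2(1-k)-(2n+10)\vep/\delta^2]+\delta z^3[k-16\delta^2-8\vep]>0$.
\end{proof}

\subsection{Existence}
Set $\varrho(r):=r^{n-1}e^{-r^2/4}$, $m(r):=\frac{n-1}r-\frac r2$, and $G(U):=\gamma U^{\gamma-1}-\frac\beta2U$. The ODE in \eqref{eq:profile} can be written in the two forms
\begin{equation}\label{eq:ode}
(\varrho U')'=\varrho\,G(U),\qquad V''+mV'+\frac V2-k\,\frac{1-(V')^2}V=0 .
\end{equation}
The function $G$ is decreasing and convex. Its only zero $\kappa$ corresponds to $V=\sqrt{2k}$, and $G'(\kappa)=-1$.

\begin{lem}\label{lem:ends}
Let $U$ solve \eqref{eq:ode}, with $U>0$ and $U'<0$, in an interval $(r_1,R)$, where $0\le r_1<R\le\infty$. Then $R<\infty$. If $U(R^-)=0$, then $U'(R^-)$ exists and is finite. If also $U'(R^-)=0$, then $V$ is smooth up to $R$, with $V'(R)=-1$ and $V''(R)=m(R)/(1+2k)$.
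\end{lem}

\begin{proof}
Suppose $R=\infty$. If $U>\kappa$ everywhere, then $\varrho U'$ is negative and decreasing. Otherwise $G(U)\ge c>0$ for large $r$, and so $-\varrho U'\ge c\int_r^\infty\varrho\ge c'\varrho/r$. In both cases $U\to-\infty$, a contradiction.

If $U(R^-)=0$, then $\varrho U'$ is negative and increasing near $R$, so it has a finite limit. Assume that the limit is zero. Integrating $((U')^2-2U^\gamma)'=-U'(2mU'+\beta U)$ we get $(U')^2-2U^\gamma=O(U)$. Since $(V')^2=(U')^2/(2U^\gamma)$, this gives $V'\to-1$. Near $R$ we may thus write $\frac V2+mV'=\Theta(V)$ with $\Theta$ continuous. The equation gives $(V^{2k}(1-(V')^2))'=2V^{2k}\Theta(V)V'$, whence
\[
V''=k\,\frac{1-(V')^2}V-\Theta(V)=2k\int_0^1z^{2k}\Theta(zV)\,\rd z-\Theta(V).
\]
If $V\in C^j$ up to $R$ with $j\ge1$, then $\Theta\in C^{j-1}$, and therefore $V\in C^{j+1}$. The same formula gives $V''(R)$.
\end{proof}

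For $\ell>\kappa$, let $U=U_\ell$ be the smooth even solution to \eqref{eq:ode} with $U(0)=\ell$. Since $U''(0)<0$, there is a maximal interval $(0,R)$ in which $U>0$ and $U'<0$. By Lemma \ref{lem:ends}, $(\kappa,\infty)$ is the disjoint union of
\[
\cB:=\{\ell:U(R)>0=U'(R)\},\qquad\cC:=\{\ell:U(R)=0>U'(R)\},\qquad\cS:=\{\ell:U(R)=0=U'(R)\}.
\]
If $\ell\in\cB$, then $U''(R)>0$, because $U$ is not constant. Thus $\cB$ is open. Since $U''(0)>0$ when $\ell<\kappa$, and $U$ is constant when $\ell=\kappa$, the nonincreasing solutions to \eqref{eq:profile} correspond exactly to $\ell\in\cS$.

If $\ell\in\cC\cup\cS$, then $r/V(r)$ is a diffeomorphism from $(-R,R)$ onto $\RR$, and we define the \emph{slope function} $\Phi$ by
\[
-V'(r)=\Phi\big(r/V(r)\big).
\]
It is smooth, odd, and positive in $(0,\infty)$. At infinity it tends to $\infty$ if $\ell\in\cC$, and to $1$ if $\ell\in\cS$. By Lemma \ref{lem:omega} applied to $v=\sqrt{|t|}\,V(|x|/\sqrt{|t|})$, and by \eqref{eq:ode} at $r=0$,
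\begin{equation}\label{eq:Phi}
\cQ[\Phi]=0,\qquad\Phi'(0)=\frac{V(0)^2-2k}{2n}>0 .
\end{equation}

\begin{lem}[Sliding]\label{lem:sliding}
Let $\Phi$ be the slope function of some $\ell\in\cC\cup\cS$. Let $\Psi$ be smooth and odd, with $\Psi'(0)>0$ and $\limsup_{s\to\infty}\Psi(s)\le1$. Assume that $\cQ[\Psi]\ge0$ and $\Psi-s\Psi'>0$ in $\{s>0:\Psi(s)>0\}$. Then $\Psi\le\Phi$ in $(0,\infty)$.
\end{lem}

\begin{proof}
Let $E$ be the set of $\lambda\in(0,1)$ such that $(\Phi-\Psi_\lambda)/s>0$ in $[0,\infty)$. It contains all small $\lambda$, since $\Psi\le C\min\{s,1\}$ and $\Phi\ge c\min\{s,1\}$. It is open, since $\Psi_\lambda<\Phi$ for large $s$, locally uniformly in $\lambda\in(0,1)$. If $\lambda\in(0,1)$ is in $\overline E\setminus E$, then the function $\omega$ of Lemma \ref{lem:omega}, built from the self-similar solution and $\Psi_\lambda$, is nonnegative and has a zero. Near that zero the right-hand side of \eqref{eq:omega} is positive for $r>0$, by \eqref{eq:scaling}. This contradicts the strong maximum principle. Hence $E=(0,1)$, and we let $\lambda\uparrow1$.
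\end{proof}

\begin{prop}\label{prop:exist}
The set $\cS$ is not empty.
\end{prop}

\begin{proof}
By connectedness, it is enough to show that $\cB$ and $\cC$ are open and nonempty.

\medskip
\emph{Step 1: The set $\cB$.} If $\ell\in\cC\cup\cS$, then Lemmas \ref{lem:cubic} and \ref{lem:sliding} give $\Phi'(0)\ge\vep$, that is, $V(0)^2\ge2k+2n\vep$. Thus the open set $\cB$ contains all $\ell>\kappa$ close to $\kappa$.

\medskip
\emph{Step 2: The set $\cC$.} We claim that $\ell\in\cC$ if and only if, for some $r_1\in(0,R)$,
\begin{equation}\label{eq:crit}
U'(r_1)^2>2U(r_1)^\gamma+\frac{2(n-1)}{r_1}|U'(r_1)|\,U(r_1).
\end{equation}
If $\ell\in\cC$, take $r_1$ close to $R$. Conversely, on $(r_1,R)$ regard $\pi:=-U'$ as a function of $U$. Then $\frac{\rd}{\rd U}\pi^2=2U''\le2(n-1)\pi/r_1+2\gamma U^{\gamma-1}$. Given a point where $\pi<|U'(r_1)|$, we integrate from the last preceding point where $\pi=|U'(r_1)|$. We find that $\pi^2$ is at least the difference of the two sides of \eqref{eq:crit}. This proves the claim, and shows that $\cC$ is open.

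Let $U_\infty$ be the even solution to $(\varrho U_\infty')'=-\frac\beta2\varrho U_\infty$ with $U_\infty(0)=1$. As long as $U_\infty>0$, the function $\varrho U_\infty'$ is negative and decreasing. So $U_\infty$ has a first zero $r_0$, and $U_\infty'(r_0)<0$. As $\ell\uparrow\infty$, we have $U_\ell/\ell\to U_\infty$ locally in $C^2([0,r_0))$. Hence \eqref{eq:crit} holds if $r_1$ is fixed close to $r_0$ and $\ell$ is large.
\end{proof}

\subsection{Uniqueness}
Given $\ell\in\cS$, we set
\[
h:=\tfrac12(V-rV'),\qquad q:=Vh,\qquad\zeta:=-VV'/r,\qquad\varrho_1:=\varrho V^{2k-2}.
\]
Note that $h>0$ in $[0,R]$, and that $h=-\partial_tv$ at $t=-1$ for the self-similar solution $v$.

\begin{lem}\label{lem:mono1}
Let $\ell\in\cS$. Then $|V'|\le1$, $q'<0$, and $\zeta'<0$ in $(0,R)$.
\end{lem}

\begin{proof}
The function $p=-V'$ satisfies $p(0)=0$ and $p(R)=1$, and by \eqref{eq:p} it has no interior maximum larger than $1$. Next, $w:=V^2$ solves
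\begin{equation}\label{eq:w}
w''+mw'+w-\frac{1-k}2\,\frac{(w')^2}w=2k .
\end{equation}
Since $q=(2w-rw')/4$ and $\zeta=-w'/(2r)$, differentiating \eqref{eq:w} gives
\begin{equation}\label{eq:q}
(\varrho_1q')'=-2(1-k)\varrho_1\frac{(V')^2}{V^2}\,q,\qquad(r^2\varrho_1\zeta')'=-2(1-k)r^2\varrho_1\frac{\zeta+(V')^2}{V^2}\,\zeta .
\end{equation}
Both right-hand sides are negative, and we integrate from $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Existence and smoothness follow from Proposition \ref{prop:exist} and Lemma \ref{lem:ends}. If $\ell\in\cS$, then $\Phi(s)/s=\zeta(r)$, and so Lemma \ref{lem:mono1} gives
\begin{equation}\label{eq:star}
\Phi-s\Phi'>0\quad\text{in }(0,\infty).
\end{equation}
Given two elements of $\cS$, we can therefore apply Lemma \ref{lem:sliding} to their slope functions in either order. The two functions coincide, and by \eqref{eq:Phi} so do the two values of $\ell$.
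\end{proof}

From now on, $R$, $V$, $\Phi$, $h$, and $q$ refer to this unique profile, unless otherwise stated.

\section{Stability}\label{sec:stab}

In this section we show that an admissible solution which is close to the round shrinker at one time vanishes as in \eqref{eq:round}. We extend $V$ smoothly to $[0,\infty)$ in such a way that $h=-\frac12r^2(V/r)'$ stays positive; in particular $V<0$ in $(R,\infty)$. For $\sigma>0$ let
\[
\cV(x,\sigma):=\sqrt\sigma\,V(|x|/\sqrt\sigma),\qquad S(x,\sigma):=\max\{\cV(x,\sigma),0\},
\]
and let $S(x,\sigma):=0$ for $\sigma\le0$. We have $\cV_\sigma=h(|x|/\sqrt\sigma)/\sqrt\sigma>0$. By Lemma \ref{lem:mono1}, the functions $S(x-a,\tau-t)$ are admissible solutions.

\subsection{The spectral gap}
We perturb the shrinker by letting its extinction time depend on the point. If $Z$ is smooth and $b(x,t):=\cV(x,Z(x,t)-t)$, then in $\{b>0\}$
\begin{equation}\label{eq:Nb}
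\frac{\cN[b]}{\cV_\sigma}=\partial_tZ-\Delta Z-\frac{2\nb\cV_\sigma\cdot\nb Z+\cV_{\sigma\sigma}|\nb Z|^2}{\cV_\sigma}-\frac kb\big(2\nb\cV\cdot\nb Z+\cV_\sigma|\nb Z|^2\big),
\end{equation}
where $\cV$ and its derivatives are evaluated at $(x,Z-t)$. The linear part of the right-hand side is
\[
\cL Z:=\partial_tZ-\Delta Z-2\nb\log(\cV^k\cV_\sigma)(x,-t)\cdot\nb Z .
\]
If $Z(x,t)=z(y,\vartheta)$, with $y=x/\sqrt{|t|}\in B_R$ and $\vartheta=-\log(2|t|)$, then $|t|\cL Z=\partial_\vartheta z-\Delta_\mu z$, where
\[
\Delta_\mu z:=\Delta z+\nb\log\big(V^{2k}h^2e^{-|y|^2/4}\big)\cdot\nb z,\qquad\rd\mu:=V^{2k}h^2e^{-|y|^2/4}\,\rd y .
\]
On radial functions, $\Delta_\mu f=(\mu f')'/\mu$ with $\mu(r):=\varrho V^{2k}h^2$.

The linearization of $\cN$ at a solution $v$ maps $\partial_iv$ to $0$ and $v$ to $-2k/v$. In the above variables, this means that
\begin{equation}\label{eq:modes}
\Delta_\mu X=-\frac X2\quad\text{for }X:=-\frac{\nb V}h,\qquad\text{and}\qquad(\Delta_\mu+1)\frac Vh=\frac{2k}q .
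\end{equation}
In particular, $\xi:=-V'/h$ solves $\Delta_\mu\xi-\frac{n-1}{r^2}\xi=-\frac12\xi$.

\begin{lem}\label{lem:mono2}
We have $(V/h)'<0$, $(r\xi)'>0$, and $(\xi/r)'<0$ in $(0,R)$.
\end{lem}

\begin{proof}
If $f$ is smooth and radial in $\overline{B_R}$, then $\mu f'$ vanishes at $0$ and at $R$. Hence $f'<0$ in $(0,R)$, provided that $\Delta_\mu f$ is negative near $0$ and has at most one zero in $(0,R)$. This applies to $f=V/h$, since $\Delta_\mu f=(2k-V^2)/q$. As $r\xi=2-V/h$, the first two claims follow.

For $f=\xi/r$, the equation of $\xi$ becomes $\Delta_\mu f=-2Y'/(rV^kh)$, where $Y:=V^khf$ is a positive multiple of $-U'/r$. Differentiating \eqref{eq:ode} we obtain
\[
(r^2\varrho Y')'=r^2\varrho\,(1+G'(U))\,Y,
\]
and $1+G'(U)$ has the sign of $U-\kappa$. Thus $r^2\varrho Y'$ starts from zero, strictly increases, and then strictly decreases. So $Y'$ is positive near $0$ and has at most one zero, as required.
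\end{proof}

We realize $-\Delta_\mu$ as the self-adjoint operator in $L^2(B_R,\mu)$ given by the closure of the Dirichlet form $\int|\nb z|^2\rd\mu$ on $C^\infty(\overline{B_R})$. We use the following result \cite[Corollary 1.3]{AFV}: if $a>-1$ and $d$ is a smooth defining function of a smooth domain, then weak solutions to $d^a\partial_\vartheta z=\operatorname{div}(d^a\nb z)$ with the conormal condition are smooth up to the boundary, and all their derivatives are locally bounded in terms of their $L^2(d^a)$ norm. Our weight has this form with $a=2k$ (if $n=1$, add a dummy variable). Hence, for $g\in L^2(\mu)$, the function $e^{\vartheta\Delta_\mu}g$ is smooth in $\overline{B_R}\times(0,\infty)$, and
\begin{equation}\label{eq:smoothing}
\|e^{\Delta_\mu}g\|_{C^1(\overline{B_R})}\le C\|g\|_{L^2(\mu)} .
\end{equation}
Its normal derivative vanishes on $\partial B_R$, because the term $V^{-1}\nb V\cdot\nb z$ in the equation has to be bounded. By \eqref{eq:smoothing}, the spectrum is discrete. The eigenfunctions are smooth and satisfy the Neumann condition.

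\begin{prop}\label{prop:gap}
The only eigenvalues of $-\Delta_\mu$ in $[0,1]$ are $0$ and $\frac12$. Their eigenspaces are spanned by $1$ and by $X_1,\dots,X_n$, respectively. Consequently, the next eigenvalue $\lambda_\star$ satisfies $\lambda_\star>1$.
\end{prop}

\begin{proof}
We separate variables and use Sturm comparison, as in the study of ground states \cite{Kw}. Consider an eigenfunction with eigenvalue $\lambda\le1$ which is the product of $f(r)$ and a spherical harmonic of degree $j$. For $n=1$, the degrees $j=0,1$ stand for even and odd functions.

\medskip
\emph{Step 1: Degree $0$.} Suppose that $F:=f'\not\equiv0$, and let $\varphi:=-(V/h)'>0$. With $B:=(\log\mu)''$, we differentiate the equation of $f$ and the second identity in \eqref{eq:modes}. By Lemma \ref{lem:mono1},
\[
\Delta_\mu F+(B+\lambda)F=0,\qquad\Delta_\mu\varphi+(B+1)\varphi=-(2k/q)'<0 .
\]
Since $F(0)=F(R)=0$, we may assume that $F>0$ in some $(r_1,r_2)$ and $F(r_1)=F(r_2)=0$. There the Wronskian $\mu(F'\varphi-F\varphi')$ is strictly increasing. But it is nonnegative at $r_1$ and nonpositive at $r_2$. Hence $f$ is constant, and the second radial eigenvalue is larger than $1$.

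\medskip
\emph{Step 2: Degree $1$.} By the min-max principle, the second eigenvalue in this sector is not smaller than the second radial one. So there is at most one eigenvalue in $[0,1]$, counted with multiplicity, and $f$ is a multiple of $\xi$.

\medskip
\emph{Step 3: Degree $j\ge2$.} Now $\Delta_\mu f-j(j+n-2)r^{-2}f+\lambda f=0$, with $j(j+n-2)\ge2n$. The function $\varphi:=\xi^2$ satisfies
\[
\Delta_\mu\varphi-\frac{2n}{r^2}\varphi+\varphi=2(\xi')^2-\frac{2\xi^2}{r^2}=2\,(r\xi)'\,(\xi/r)'<0,
\]
by Lemma \ref{lem:mono2}. On a maximal interval $(r_1,r_2)$ where $f>0$, the Wronskian $\mu(f'\varphi-f\varphi')$ gives the same contradiction as in Step 1, since $\mu(0)=\mu(R)=0$.
\end{proof}

\subsection{Improvement of trapping}
We say that $v$ is \emph{$\vep$-trapped at} $(a,\tau,\sigma)$ if
\[
S(x-a,(1-\vep)\sigma)\le v(x,\tau-\sigma)\le S(x-a,(1+\vep)\sigma)\qquad\text{for all }x\in\RR^n .
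\]
Note that $S(\cdot,\sigma)\prec S(\cdot,\sigma')$ for $0<\sigma<\sigma'$. Thus, if $v$ is admissible and $\vep$-trapped, Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:trapfuture}
S(x-a,\tau-t-\vep\sigma)\le v(x,t)\le S(x-a,\tau-t+\vep\sigma)\qquad\text{for }t\ge\tau-\sigma .
\end{equation}
For the rest of the paper we fix $\nu\in(0,\lambda_\star-1)$.

\begin{lem}\label{lem:improve}
There exist $\sigma_0\in(0,\frac18)$ and $\vep_0,C_0>0$, depending only on $n,\gamma,\nu$, with the following property. If an admissible solution for $t\ge-1$ is $\vep$-trapped at $(0,0,1)$, with $0<\vep\le\vep_0$, then it is $\sigma_0^\nu\vep$-trapped at $(a,\tau,\sigma_0)$, for some $|a|+|\tau|\le C_0\vep$.
\end{lem}

\begin{proof}
Let $v_j$ be admissible and $\vep_j$-trapped at $(0,0,1)$, with $\vep_j\downarrow0$. It is enough to prove the conclusion along a subsequence, with $\sigma_0$ and $C_0$ independent of the sequence. The number $\sigma_0$ and a small $\eta>0$ will be fixed in Step 4.

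\medskip
\emph{Step 1: The linear solutions.} By \eqref{eq:trapfuture}, the functions $(u_j-\cU(x,-t))/\vep_j$ are locally uniformly bounded in $\{|x|<R\sqrt{|t|},\,-1<t<0\}$. They solve heat equations with locally uniformly bounded potentials there, so they are locally equicontinuous. Along a subsequence,
\begin{equation}\label{eq:z0}
\frac{v_j(x,-\frac12)-\cV(x,\frac12)}{\vep_j\cV_\sigma(x,\frac12)}\to z_0(\sqrt2x)\quad\text{locally uniformly in }B_{R/\sqrt2},
\end{equation}
where $z_0\in C(B_R)$ and $|z_0|\le1$. Write the projection of $z_0$ on the first two eigenspaces as $\tau_0+2^{-1/2}a_0\cdot X$. Then $|a_0|+|\tau_0|\le C_0$, with $C_0$ depending only on $n$ and $\gamma$.

Choose smooth functions $g^\pm$, equal to $\pm2$ near $\partial B_R$, such that $\inf_{B_R}\pm(g^\pm-z_0)>0$ and $\|g^\pm-z_0\|_{L^2(\mu)}<\eta$. Since the semigroup is Markovian, $\|e^{\vartheta\Delta_\mu}g^\pm-g^\pm\|_\infty\le\vartheta\|\Delta_\mu g^\pm\|_\infty$. So, for a small $\vartheta_1>0$, the functions $z^\pm(\cdot,\vartheta):=e^{(\vartheta+\vartheta_1)\Delta_\mu}g^\pm$ are smooth in $\overline{B_R}\times[0,\infty)$, and at $\vartheta=0$ they satisfy
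\begin{equation}\label{eq:zpm}
z^-<z_0<z^+\ \text{ in }B_R,\qquad\pm z^\pm>1\ \text{ on }\partial B_R,\qquad\|z^\pm-z_0\|_{L^2(\mu)}<\eta .
\end{equation}
We extend them smoothly to $y\in\RR^n$. On $D:=\overline{B_R}\times[-\frac12,-\frac{\sigma_0}2]$ we define
\[
Z^\pm(x,t):=z^\pm\big(x/\sqrt{|t|},-\log(2|t|)\big)\pm\eta'\big(|x|^2+A(t+1)\big).
\]
Since $x\cdot\nb\cV\le0$, we can choose $A>0$ so that $\cL(|x|^2+At)\ge1$ in $D\cap\{|x|<R\sqrt{|t|}\}$. We then choose $\eta'>0$ with $\eta'(R^2+A)\le\eta$. By Proposition \ref{prop:gap} and \eqref{eq:smoothing},
\begin{equation}\label{eq:decay}
\big|Z^\pm(x,-\sigma_0)-\tau_0-\sqrt{\sigma_0}\,a_0\cdot X(x/\sqrt{\sigma_0})\big|\le C_1(\sigma_0^{\lambda_\star}+\eta)\qquad\text{for }|x|\le R\sqrt{\sigma_0},
\end{equation}
with $C_1$ depending only on $n$ and $\gamma$.

\medskip
\emph{Step 2: The barriers.} Let $b_j^\pm:=\cV(x,\vep_jZ^\pm-t)$ in $D$. For large $j$ these functions are negative on $|x|=R$, and we extend their positive parts by zero. We claim that $(b_j^+)_+$ is a supersolution and $(b_j^-)_+$ is a subsolution.

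On $\Sigma:=D\cap\{|x|=R\sqrt{|t|}\}$, the Neumann condition gives $\nb\cV\cdot\nb Z^+=-2\eta'|x|$. Hence, in a fixed neighborhood of $\Sigma$ and for large $j$,
\[
2\nb\cV\cdot\nb Z^++\vep_j\cV_\sigma|\nb Z^+|^2\le-c<0 .
\]
At the points of this neighborhood where $b_j^+>0$, we deduce that $|\nb b_j^+|\le|\nb\cV|\le1$ and, by \eqref{eq:Nb}, that $\cN[b_j^+]/(\vep_j\cV_\sigma)\ge-C+kc/b_j^+$. The last quantity is positive if the neighborhood is small enough. The rest of $\{b_j^+>0\}$ lies in a fixed compact subset of $\{|x|<R\sqrt{|t|}\}$, where $\cN[b_j^+]/(\vep_j\cV_\sigma)$ converges uniformly to $\cL Z^+\ge\eta'$. This proves the claim for $b_j^+$. The same computation with reversed signs gives $\cN[b_j^-]<0$ in $\{b_j^->0\}$.

\medskip
\emph{Step 3: Comparison.} At $t=-\frac12$ we have $(b_j^-)_+\prec v_j\prec(b_j^+)_+$ for large $j$. Indeed, in a fixed neighborhood of $\partial B_{R/\sqrt2}$ we have $\pm Z^\pm>1$, and we use \eqref{eq:trapfuture}. In the rest of $B_{R/\sqrt2}$ we use \eqref{eq:z0} and \eqref{eq:zpm}. Elsewhere all three functions vanish. By Lemma \ref{lem:comp},
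\[
(b_j^-)_+\le v_j\le(b_j^+)_+\qquad\text{for }-\tfrac12\le t\le-\tfrac{\sigma_0}2 .
\]

\emph{Step 4: Conclusion.} Fix $\sigma_0$, and then $\eta$, so that $C_1(\sigma_0^{\lambda_\star}+\eta)<\sigma_0^{1+\nu}$. With $\cV$ and $\cV_\sigma$ evaluated at $(x,\sigma_0)$, Taylor's formula gives, uniformly for $|x|\le R$,
\begin{align*}
b_j^\pm(x,\vep_j\tau_0-\sigma_0)&=\cV+\vep_j\cV_\sigma\big(Z^\pm(x,-\sigma_0)-\tau_0\big)+O(\vep_j^2),\\
\cV\big(x-\vep_ja_0,(1\pm\sigma_0^\nu\vep_j)\sigma_0\big)&=\cV+\vep_j\cV_\sigma\big(\sqrt{\sigma_0}\,a_0\cdot X(x/\sqrt{\sigma_0})\pm\sigma_0^{1+\nu}\big)+O(\vep_j^2).
\end{align*}
By continuity, the left-hand side of \eqref{eq:decay} is smaller than $\sigma_0^{1+\nu}$ in a slightly larger closed ball. Outside this ball all the above functions are negative for large $j$. Hence $v_j$ is $\sigma_0^\nu\vep_j$-trapped at $(\vep_ja_0,\vep_j\tau_0,\sigma_0)$.
\end{proof}

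\begin{prop}[Stability in $L^\infty$]\label{prop:stability}
For every $\vep\in(0,1)$ there is $\delta>0$, depending only on $n,\gamma,\nu,\vep$, with the following property. Let $v$ be an admissible solution for $t\ge-1$ such that $\|v(\cdot,-1)-S(\cdot,1)\|_{L^\infty(\RR^n)}\le\delta$. Then there is $(a,T)$, with $|a|+|T|\le\vep$, such that $v\equiv0$ for $t\ge T$, and $v$ is $\vep\sigma^\nu$-trapped at $(a,T,\sigma)$ for every $\sigma\in(0,\frac14]$.
\end{prop}

\begin{proof}
It suffices to prove the conclusion with $C\vep$ in place of $\vep$, for small $\vep$.

\medskip
\emph{Step 1: $v$ is $\vep$-trapped at $(0,0,\frac12)$.} For small $\delta$ we have $S(\cdot,1-\frac\vep2)\prec v(\cdot,-1)$, which gives the lower bound. Given $\delta'>0$, if $\delta$ is small, Lemma \ref{lem:comp} with $g=S(\cdot,1)$ yields $v\le\max\{S(x,\frac\vep4-t),\delta'\}$. By Lemma \ref{lem:basic}(a) with $r=2\delta'/c_0$, we have $v(x,-\frac12)=0$ unless $Q_r^-(x,-\frac12)$ meets the support of $S(x,\frac\vep4-t)$. If $\delta'$ is small, it follows that $S(\cdot,\frac{1+\vep}2)\ge\delta'$ on $\supp v(\cdot,-\frac12)$. This gives the upper bound.

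\medskip
\emph{Step 2: Iteration.} By Lemma \ref{lem:improve} and scaling, $v$ is $\vep_i$-trapped at $(a_i,\tau_i,d_i)$ for all $i\ge0$, where $d_i:=\sigma_0^i/2$ and $\vep_i:=\sigma_0^{i\nu}\vep$. Moreover, $|a_{i+1}-a_i|\le C_0\vep_i\sqrt{d_i}$ and $|\tau_{i+1}-\tau_i|\le C_0\vep_id_i$. Thus $(a_i,\tau_i)$ converges to some $(a,T)$, with
\[
|a_i-a|\le C\vep_i\sqrt{d_i},\qquad|\tau_i-T|\le C\vep_id_i .
\]
By \eqref{eq:trapfuture}, $v\equiv0$ for $t\ge T$. If $d_{i+1}/2\le\sigma\le d_i/2$, we apply \eqref{eq:trapfuture} at step $i$ with $t=T-\sigma$. Since $|\nb\cV|\le C\sqrt\sigma\,\cV_\sigma$ for $|x|\le2R\sqrt\sigma$, moving the center from $a_i$ to $a$ is compensated by changing $\sigma$ by $C\vep_i\sigma$. So $v$ is $C\vep_i$-trapped at $(a,T,\sigma)$, and $\vep_i\le C\vep\sigma^\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Translate $(a,T)$ to the origin, and let $v_j:=r_j^{-1}v(r_jx,r_j^2t)$ converge to a blow-up $v_0$ with profile $V_+$. The function $v_0^2$ is subcaloric, grows at most quadratically in $x$, and vanishes at $t=0$. Hence $v_0=S(x,-t)$ in all of $\RR^{n+1}$. By Lemma \ref{lem:basic}(a), for large $j$ the function $v_j$ vanishes near $\partial B_{2R}\times[-1,1]$ and near $\overline{B_{2R}}\times\{1\}$. So its restriction to $B_{2R}\times[-1,1]$, extended by zero, is an admissible solution for $t\ge-1$. Proposition \ref{prop:stability} applies to it with some $\vep_j\to0$, and provides points $(a_j,T_j)\to(0,0)$.

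The origin is in the closure of $\{v_j>0\}$. Therefore $T_j\ge0$ and $|a_j|\le2R\sqrt{T_j}$. Suppose that $T_j>0$ for infinitely many $j$. By the trapping estimate, a subsequence of the rescalings of $v$ at the scales $r_j\sqrt{T_j}$ converges for $t\le0$ to $S(x-a',1-t)$, for some $a'\in\RR^n$. At $t=0$ this function is nontrivial and compactly supported, while by (F2) it must be $1$-homogeneous. This contradiction shows that $(a_j,T_j)=(0,0)$ for large $j$. Scaling back, we obtain the theorem. \qed

\section{Round extinction}\label{sec:ext}

In this section we prove Theorem \ref{thm:main}. By Proposition \ref{prop:stability}, we only need to show that the solution is close to a round shrinker at \emph{one} time.

\subsection{Radially nonincreasing solutions}

\begin{prop}\label{prop:radial}
Let $v\not\equiv0$ be an admissible solution for $t\ge0$ which is radially nonincreasing at all times. Let $T:=\sup\{t:v(\cdot,t)\not\equiv0\}$ and $\rho(t):=v(0,t)/V(0)$. Then
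\[
\rho(t)^{-1}v(\rho(t)x,t)\to S(x,1)\qquad\text{uniformly in }\RR^n,\text{ as }t\uparrow T .
\]
\end{prop}

\begin{proof}
Since $v^2$ is subcaloric, $v(0,t)>0$ for all $t<T$. As before, $p=-v_r$ and $s=r/v$.

\medskip
\emph{Step 1: We have $p\ge c\min\{s,1\}$ in $\{v>0\}$, with $c>0$ locally uniform in $t\in(0,T)$.} Fix $0<t_1<t_2<T$, and $r_0>0$ such that $v>0$ in $\overline{B_{r_0}}\times[t_1,t_2]$. In $\{v>0,\,x_1>0\}$, the function $-\partial_1v$ is a nonnegative solution to a linear parabolic equation, and it does not vanish identically on any time slice. By the strong maximum principle and Hopf's lemma, $p\ge cr$ in $\overline{B_{r_0}}\times[t_1,t_2]$.

For $r\ge r_0$, let $\varphi:=c_1e^{-At}\Gamma(x,t-t_1)$, with $A:=2+(n-1)/r_0^2$. We take $c_1>0$ so small that $\varphi^2\le k/2$, $|\varphi_r|\le1$, and $\varphi<p$ on $r=r_0$. Given $\eta>0$, the function
\[
J:=p-\varphi+\eta\log\big(2\|v\|_\infty/v\big)
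\]
is positive for $t=t_1$, for $r=r_0$, and where $v$ is small. At a first zero in $\{r\ge r_0,\,v>0,\,t_1\le t\le t_2\}$ we would have $p\le\varphi$ and $p_r=\varphi_r-\eta p/v$. By \eqref{eq:p}, at that point
\[
0\ge\partial_tJ-\Delta J=p\Big(\frac{k(1-p^2)}{v^2}-\frac{2k\varphi_r}v-\frac{n-1}{r^2}\Big)+A\varphi+\eta\,\frac{k-(1-k)p^2}{v^2}>0,
\]
because the factor multiplying $p$ is at least $-A$. So $J>0$, and letting $\eta\downarrow0$ we get $p\ge\varphi$. Since $v$ has compact support and $t_1$ is arbitrary, the claim follows.

\medskip
\emph{Step 2: The function $\lambda$.} By Lemma \ref{lem:mono2}, $s\Phi(s)=2h/V-1$ increases from $0$ to $\infty$. Hence $\Phi_\lambda(s)=\lambda\Phi(\lambda s)$ increases from $0$ to $\infty$ with $\lambda$, and the relation
\[
p=\Phi_\lambda(s)
\]
defines a function $\lambda(r,t)>0$ in $\{v>0,\,r>0,\,t>0\}$. For $\bar t\in(0,T]$, let $\lambda_-(\bar t)$ and $\lambda_+(\bar t)$ be the lower and upper limits of $\lambda(r,t)$ as $v(r,t)\to0$ and $t\to\bar t$. We claim that
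\begin{equation}\label{eq:dich}
\lambda_-(\bar t)\notin(0,1),\qquad\lambda_+(\bar t)\notin(1,\infty).
\end{equation}
Suppose that $\lambda:=\lambda_-(\bar t)\in(0,1)$, and let $(r_j,t_j)$ be a sequence realizing it. Put $\rho_j:=v(r_j,t_j)$. By Lemma \ref{lem:basic}(c) and interior estimates, a subsequence of $\rho_j^{-1}v(r_j+\rho_jr,t_j+\rho_j^2t)$ converges smoothly near $(0,0)$ to a positive function.

If $r_j/\rho_j\to\infty$, the limit solves \eqref{eq:v} with $n=1$. Since $\Phi(\infty)=1$, it satisfies $p\ge\lambda$, with equality at the origin. There \eqref{eq:p} gives $p_t-p_{rr}=k(1-\lambda^2)\lambda>0$, which is impossible at a minimum. Otherwise we may assume $r_j/\rho_j\to s_\infty<\infty$. After a shift in $r$, the limit is a radial solution for which $\omega=(p-\Phi_\lambda(s))/r$ is nonnegative and vanishes at $(s_\infty,0)$. By \eqref{eq:scaling}, \eqref{eq:Phi}, and \eqref{eq:star} we have $\cQ[\Phi_\lambda]>0$, and the strong maximum principle for \eqref{eq:omega} gives a contradiction. The proof for $\lambda_+$ is the same, with all signs reversed.

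\medskip
\emph{Step 3: Conclusion.} By Step 1 and \eqref{eq:dich}, $\lambda_-(\bar t)\ge1$ for all $\bar t\in(0,T)$. By Step 1 again, there is $\lambda_0\in(0,1)$ such that $\omega:=(p-\Phi_{\lambda_0}(s))/r\ge0$ at $t=T/2$. On each interval $[T/2,t_2]$ with $t_2<T$, the function $\omega$ is positive where $v$ is small. Since $\cQ[\Phi_{\lambda_0}]>0$, the maximum principle gives $\omega\ge0$ up to time $T$. Thus $\lambda_-(T)\ge\lambda_0>0$.

On the other hand, $p$ and $v|v_{rr}|$ are bounded for $t\ge T/2$, and $v$ is nonincreasing in $r$. So $p\le C\min\{s,1\}$, and $\lambda_+(T)<\infty$. By \eqref{eq:dich}, $\lambda_-(T)=\lambda_+(T)=1$. That is, for every $\vep>0$,
\[
\Phi_{1-\vep}(r/v)\le-v_r\le\Phi_{1+\vep}(r/v)\qquad\text{in }\{v(\cdot,t)>0\},
\]
if $t$ is close to $T$. The solution to $-f'=\Phi_\lambda(r/f)$ with $f(0)=v(0,t)$ is $f=\rho V(\lambda r/\rho)$, where $\rho=\rho(t)$. By ODE comparison, $V_+((1+\vep)r)\le\rho^{-1}v(\rho r,t)\le V_+((1-\vep)r)$ for all $r\ge0$.
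\end{proof}

\begin{cor}\label{cor:open}
Let $v$ be as in Proposition \ref{prop:radial}. There is $\eta>0$ such that the conclusion of Theorem \ref{thm:main} holds for every admissible solution $\tilde v$ with $\|\tilde v(\cdot,0)-v(\cdot,0)\|_\infty\le\eta$.
\end{cor}

\begin{proof}
Let $\delta$ be given by Proposition \ref{prop:stability} for $\vep=\frac12$. Choose $t_1<T$ such that $\rho^{-1}v(\rho x,t_1)$, with $\rho=\rho(t_1)$, is within $\delta/2$ of $S(x,1)$. If $\eta$ is small, Corollary \ref{cor:dep} gives $\|\tilde v-v\|_\infty\le\rho\delta/2$. Then Proposition \ref{prop:stability} applies to $\rho^{-1}\tilde v(\rho x,t_1+\rho^2(t+1))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If a datum is radially nonincreasing, so are the functions $u_\vep(\cdot,t)$, by the maximum principle. Hence the same holds for the limit solution, and cases (i) and (ii) follow from Corollary \ref{cor:open}.

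For (iii), we may assume that $g(0)>0$. Fix $c,r_0,r_1>0$ with $g>c$ in $\overline{B_{r_0}}$ and $\supp g\subset B_{r_1}$. Take any sequence $M_j\to\infty$, with $M_j\ge1$, and any limit solutions with data $M_jg$. It is enough to prove the conclusion along a subsequence. Let $\rho_j:=M_j^{-1/(n+\beta)}$. After a parabolic rescaling we obtain solutions $u_j$ with
\[
u_j(x,0)=\rho_j^{-n}g(x/\rho_j),
\]
and the corresponding functions $v_j$ are admissible. We show that they converge to a nontrivial radially nonincreasing solution.

\medskip
\emph{Step 1: A lower bound.} Let $d:=r_0\rho_j$, let $\bar u$ solve the heat equation with initial value $c\rho_j^{-n}\chi_{B_d}$, and let $\bar v:=\frac\beta{\sqrt2}\bar u^{1/\beta}$. The representation formula gives
\[
|\nb\bar u|\ge\frac{\bar u}{2\sqrt t}\quad\text{if }|x|\ge d+\sqrt t,\qquad\bar u\ge c'\max\{\rho_j,\sqrt t\}^{-n}\quad\text{if }|x|\le d+\sqrt t .
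\]
Thus there is $t_0>0$, independent of $j$, such that $\bar v\ge5\sqrt t$ for $|x|\le d+\sqrt t$ and $t\le t_0$. Consider $\underline v:=(\bar v-4\sqrt t)_+$. Since $\partial_t\bar v-\Delta\bar v=k|\nb\bar v|^2/\bar v$, in $\{\underline v>0\}$ we have
\[
\cN[\underline v]=-\frac2{\sqrt t}+\frac k{\underline v}\Big(1-4\sqrt t\,\frac{|\nb\bar v|^2}{\bar v}\Big).
\]
If $|x|\ge d+\sqrt t$, then $|\nb\bar v|\ge\bar v/(4\sqrt t)\ge1$, and the last term is nonpositive. If $|x|\le d+\sqrt t$ and $t\le t_0$, the last term is at most $k/\sqrt t$. So $\underline v$ is a subsolution on $[t',t_0]$, for every small $t'>0$. As $t'\downarrow0$, the support of $\underline v(\cdot,t')$ shrinks to $\overline{B_d}$, where $u_j(\cdot,0)>c\rho_j^{-n}\ge\sup\bar u$. Hence $\underline v(\cdot,t')\prec v_j(\cdot,t')$ for small $t'$, and Lemma \ref{lem:comp} gives $v_j(0,t_0)\ge\sqrt{t_0}$.

\medskip
\emph{Step 2: Compactness.} Since $u_j$ is subcaloric, $u_j\le Ct^{-n/2}e^{-(|x|-r_1)_+^2/(4t)}$. By Lemma \ref{lem:basic}(a), the supports of the $v_j$ in $\{t\ge t_0\}$ lie in a fixed compact set. By Lemma \ref{lem:basic}(b), applied from time $t_0/2$, we have $|\nb v_j|^2\le1+Cv_j$ for $t\ge t_0$, with $C$ independent of $j$. By Lemma \ref{lem:basic}(c) and interior estimates, a subsequence converges uniformly in $\RR^n\times[t_0,\infty)$ to an admissible solution $v$. By Step 1, $v\not\equiv0$.

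\medskip
\emph{Step 3: Symmetry of the limit.} We use Alexandrov's reflection. If $|x|\ge|x'|+2r_1\rho_j$, then $\supp u_j(\cdot,0)$ lies on the same side as $x'$ of the hyperplane bisecting the segment $[x,x']$. The maximum principle for the regularized equation, applied in the other half-space, yields $u_j(x,t)\le u_j(x',t)$. In the limit, $v(x,t)\le v(x',t)$ whenever $|x|>|x'|$. So $v$ is radially nonincreasing, and Corollary \ref{cor:open}, with initial time $t_0$, applies to $v_j$ for large $j$. \qed

\section{Blow-ups in one dimension}\label{sec:1d}

In this last section we prove Theorem \ref{thm:1d}. By (F1) and (F2), a blow-up profile $W\not\equiv0$ is $1$-Lipschitz, and in $\{W>0\}$ it solves \eqref{eq:ode} with $n=1$, that is,
\begin{equation}\label{eq:W}
W''=k\,\frac{1-(W')^2}W-h,\qquad h:=\tfrac12(W-yW').
\end{equation}
In this section $h$, $q=Wh$, $w=W^2$, and $\varrho_1=e^{-y^2/4}W^{2k-2}$ refer to $W$. Equation \eqref{eq:w} and the first identity in \eqref{eq:q} remain valid in $\{W>0\}$, with $W$ in place of $V$.

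\begin{proof}[Proof of Theorem \ref{thm:1d}]
The set of blow-up profiles at a point is the limit set of a continuous precompact curve, so it is connected. Thus uniqueness follows once we show that $W$ belongs to the finite list in the statement. Let $I=(a,b)$ be a component of $\{W>0\}$.

\medskip
\emph{Step 1: The sign of $h$.} By \eqref{eq:W}, $W''\ge-h$, while $h'=-\frac y2W''$. Hence $he^{-y^2/4}$ is nonincreasing in $I\cap[0,\infty)$. If $b=\infty$, it tends to $0$. If $0<b<\infty$, its limit at $b$ is nonnegative, because $W'<0$ at points arbitrarily close to $b$. Arguing in the same way for $y\le0$, we obtain $h\ge0$ in $I$. Since $q$ solves a linear ODE, either $h\equiv0$ or $h>0$ in $I$.

If $h\equiv0$, then $W$ is linear in $I$, and by \eqref{eq:W} we have $W=|y|$ in $I$, which is a half-line with endpoint $0$. If $a\ge0$, then $W'>0$ at points arbitrarily close to $a$. There $h\le W/2\to0$, and the monotonicity above forces $h\equiv0$. The same holds if $b\le0$. So either $W$ is one of $y_+$, $(-y)_+$, $|y|$, or there is a single component $I$, which contains $0$, and $h>0$ in $I$.

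We assume the latter, and that $W\not\equiv\sqrt{2k}$. By ODE uniqueness, all critical points of $W$ in $I$ are then nondegenerate.

\medskip
\emph{Step 2: There are no local minima.} We compare a second derivative with the speed, as Huisken \cite{Hu} did for the Mean Curvature Flow. Differentiating \eqref{eq:w} twice and using \eqref{eq:q}, we find that $\Omega:=\varrho_1(qw'''-q'w'')$ satisfies
\[
\Omega'=(1-k)\,\varrho_1\,\frac qw\Big(w''-\frac{(w')^2}w\Big)^2\ge0 .
\]
We also have
\begin{equation}\label{eq:wq}
w''=2k+2(1-k)(W')^2-2q,\qquad4q'=w'-yw''.
\end{equation}
Suppose that $w'(y_0)=0<w''(y_0)$. After a reflection, $y_0\ge0$. By \eqref{eq:wq}, $w'''=-2q'=\frac12y_0w''$ at $y_0$. So $\Omega(y_0)\ge0$ and $\Omega'(y_0)>0$. It follows that $w''/q$ is increasing in $(y_0,b)$. Hence $w$ is convex and increasing there, and $b=\infty$. By \eqref{eq:wq}, the functions $w''$, $q$, and $W''$ are bounded in $(y_0,\infty)$, while $q'$ and $w'''$ grow at most linearly. Thus $\Omega\to0$ at infinity, a contradiction. Therefore $W$ has at most one critical point in $I$, which is a maximum.

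\medskip
\emph{Step 3: $I$ is bounded and $W$ is concave.} After a reflection, $W'<0$ near $b$. By Lemma \ref{lem:ends}, $b$ is finite, $W$ is smooth up to $b$, $W'(b)=-1$, and $W''(b)<0$. Differentiating \eqref{eq:W} gives
\[
\big(W''W^{2k}e^{-y^2/4}\big)'=-k\big(1-(W')^2\big)W^{2k-2}W'e^{-y^2/4}.
\]
Thus, moving to the left from a point near $b$, we have $W''\le-ce^{y^2/4}W^{-2k}$ as long as $W'<0$. If $W'<0$ in all of $I$, then $a=-\infty$, and this contradicts $|W'|\le1$. So $W$ has a maximum point $y_0$, and the same argument applies to the left of $y_0$. We conclude that $I$ is bounded, that $W''<0$ in $[a,b]$, and that $p:=-W'$ is a diffeomorphism from $[a,b]$ onto $[-1,1]$.

\medskip
\emph{Step 4: Symmetry.} We regard $q$ and
\[
K:=-WW''=q-k(1-p^2)
\]
as functions of $p$. Then $K>0$ in $(-1,1)$ and $K(\pm1)=0$. Using $\frac{\rd}{\rd y}=\frac KW\frac{\rd}{\rd p}$ and $\frac12yW=q_p+pq/K$, the first identity in \eqref{eq:q} becomes $K^2q_{pp}+p(3K-q)q_p+2(1-k)p^2q=0$. Equivalently,
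\[
\cR[K]:=K^2K_{pp}+2pKK_p-2kK^2+2(1-3k)p^2K+k(1-p^2)\,p\,(2p-K_p)=0 .
\]
The reflected function $\tilde K(p):=K(-p)$ solves the same equation.

Suppose that $y_0\neq0$. After a reflection, $y_0<0$. Then $q'(y_0)<0$ by \eqref{eq:wq}, and $q'<0$ in $[y_0,b)$ by \eqref{eq:q}. Consequently,
\begin{equation}\label{eq:Kp}
K_p<2kp\le2p\qquad\text{in }[0,1).
\end{equation}
For $\lambda>1$, let $K^\lambda(p):=\lambda^2K(p/\lambda)$. With $\pi:=p/\lambda$, we get from \eqref{eq:Kp} that
\[
\cR[K^\lambda](p)=k\lambda^2(1-\lambda^2)\,\pi\,\big(2\pi-K_p(\pi)\big)<0\qquad\text{for }0<p<1 .
\]
So $K^\lambda$ cannot touch $\tilde K$ from above in $(0,1)$. Moreover, $K^\lambda>\tilde K$ at $p=0$ and at $p=1$ for every $\lambda>1$, and in all of $[0,1]$ for large $\lambda$. Decreasing $\lambda$ to $1$, we obtain $K(p)\ge K(-p)$ in $[0,1]$. Hence $K_p(0)\ge0$, which contradicts \eqref{eq:Kp}.

Therefore $y_0=0$, and $W$ is even by ODE uniqueness. By Theorem \ref{thm:profile}, $W=V_+(|y|)$.
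\end{proof}

\end{document}
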